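\documentclass[11pt]{article}
\usepackage{amsmath,cite}
\usepackage[margin=2.4cm]{geometry}

\newcommand{\klpmm}{K_L\to\pi^0\mu^+\mu^-}
\newcommand{\klpgg}{K_L\to\pi^0\gamma\gamma}
\newcommand{\Li}{\mathrm{Li}_2}
\renewcommand{\Im}{\mathrm{Im}\,}

\title{The Rare Kaon Decay $K_L\to\pi^0\mu^+\mu^-$:\\
the Two-Photon Contribution beyond Leading Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
About one third of the $\klpmm$ rate comes from CP-conserving two-photon
exchange. The standard estimate of this term, $(5.2\pm1.6)\times10^{-12}$, is a
rescaled leading-order result, and its error limits the theoretical accuracy of
the mode. We add the pion form factor, the pion polarizability, $\pi\pi$
rescattering and the local term required by $\klpgg$ data. The main tools are an
analytic threshold expansion of the two-loop absorptive part and a sum rule.
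The form factor and the local term give large corrections of opposite sign. We find
$BR_{CPC}=[\,5.0\pm0.4+0.24\,(d+0.45)^2\,]\times10^{-12}$, where $d$ is a real
short-distance constant. This implies a lower bound for any $d$. For $d$ of
natural size it gives $(5.2\pm0.5)\times10^{-12}$, with an error three times
smaller than before.
\end{abstract}

\section{Introduction}

Of the four rare $K\to\pi$ modes that probe short distances, one has now been
measured~\cite{NA62}, while the others are bounded~\cite{KOTO,PDG}:
\begin{center}
\begin{tabular}{cccc}
\hline
$K^+\to\pi^+\nu\bar\nu$ & $K_L\to\pi^0\nu\bar\nu$ & $K_L\to\pi^0e^+e^-$ & $\klpmm$\\
$(9.6^{+1.9}_{-1.8})\times10^{-11}$ & $<2.2\times10^{-9}$ &
$<2.8\times10^{-10}$ & $<3.8\times10^{-10}$\\
\hline
\end{tabular}
\end{center}
The $K_L$ modes are the next target~\cite{BBLS}. In the review by
Mescia~\cite{Mescia}, the Standard Model rate of the muon mode is split as
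\begin{equation}
BR(\klpmm)\approx(5.4_{ICPV}+2.5_{INTF}+2_{DCPV}+5_{CPC})\times10^{-12}.
\label{pattern}
\end{equation}
The first three terms are indirect CP violation, interference and direct CP
violation. They improve with better data on $K_S\to\pi^0\ell^+\ell^-$ and on the
CKM matrix. The error of the CP-conserving (CPC) term is theoretical, and it is
about $10\%$ of the whole rate.

The CPC amplitude is dominated by two photons with $J=0$. Ecker and
Pich~\cite{EP} obtained the two-loop function for point-like pions as a numerical
integral, and Heiliger and Sehgal~\cite{HS} first applied it to this decay.
Isidori, Smith and Unterdorfer~\cite{ISU} completed the $O(p^4)$ calculation in
Chiral Perturbation Theory (ChPT). Because that order underestimates $\klpgg$,
they multiplied the ratio
$R_{\gamma\gamma}=\Gamma_{CPC}/\Gamma(\klpgg)$ by the measured two-photon rate.
The result was $(5.2\pm1.6)\times10^{-12}$, with the error assigned by power
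counting. The same rescaling was applied to the amplitude in~\cite{MST}. Higher
orders have been studied for the photonic amplitudes~\cite{unit,BDI,offshell},
but to our knowledge they have not been carried through the muon loop
beyond~\cite{ISU}.

Here we take that step. We first derive the muon-loop function with the pion form
factor included. We then combine it with data on $K_L\to3\pi$, $\pi\pi$ scattering
and $\klpgg$, without any rescaling. All new numbers are hand evaluations of the
formulas below.

\section{Hadronic uncertainties: pion structure and local terms}

Let $m$ be the muon mass, $s=zM_K^2$ the squared mass of the photon or muon pair,
and
\begin{gather*}
\eta=1-\beta^2=\frac{4m^2}{s},\qquad \sigma^2=1-\frac{4M_\pi^2}{s},\qquad
y=\frac{1-\beta}{1+\beta},\qquad \tau=-\frac{\ln y}{2\beta},\qquad L_s=-\ln\eta .
\end{gather*}
In the normalization of~\cite{ISU}, the $J=0$ rates are
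\begin{equation}
\frac{dBR_{\gamma\gamma}}{dz}=N\lambda^{1/2}|W_\gamma|^2,\qquad
\frac{dBR_{CPC}}{dz}=N\,\frac{2\alpha^2}{\pi^2}\,\lambda^{1/2}\,
\frac{\eta\beta^3}{4}\,|W_\mu|^2 .
\label{rates}
\end{equation}
Here $\lambda=\lambda(1,z,r_0^2)$ is the K\"all\'en function, $r_0=M_{\pi^0}/M_K$, and
$N=G_8^2M_K^5\alpha^2/[(4\pi)^5\Gamma_L]=3.337\times10^{-5}$ for the reference value
$G_8=9.1\times10^{-6}\,{\rm GeV}^{-2}$. The $J=2$ part of $BR_{CPC}$ is of order
$10^{-14}$~\cite{ISU} and is dropped.

\paragraph{The muon loop.}
The photons have momenta $k_{1,2}$ and the muons $p_{1,2}$, with
$q=k_1+k_2=p_1+p_2$. We write
\[
w=k_1\cdot k_2,\qquad \Sigma=k_1^2+k_2^2=s-2w,\qquad P=k_1^2-2k_1\cdot p_1,\qquad
\int_k=\int\frac{d^4k_1}{i\pi^2}.
\]
Terms in $k_1^\mu$ or $k_2^\nu$ do not contribute to the muon amplitude. Up to such
terms, a scalar two-photon vertex has the form
\begin{equation}
T^{\mu\nu}=F(k_1^2)F(k_2^2)\,\big(G\,g^{\mu\nu}-A\,q^\mu q^\nu\big),\qquad G=wA+B,
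\end{equation}
where $B$ vanishes if either photon is real. Under the integral, the momentum
$p_1-k_1$ of the exchanged muon can be replaced by its projection on $q$ and
$p_1-p_2$. The Dirac equation then gives
\[
\bar u\,\gamma\cdot(p_1-k_1)\,v\to m\,\xi\,\bar uv,\qquad
1-\xi=\frac{2(w+P)}{s\beta^2}.
\]
Contracting the muon line with $g^{\mu\nu}$ and $q^\mu q^\nu$ thus yields
$m(4-2\xi)\bar uv$ and $ms(1-\xi)\bar uv$, respectively. Hence a vertex that
contributes $h=2G|_{k_i^2=0}$ to $W_\gamma$ contributes to $W_\mu$ the amount
\begin{equation}
j=\int_k\frac{F(k_1^2)F(k_2^2)}{k_1^2k_2^2}
\left[\frac{sG}{P}-\frac{\Sigma G-sB}{\beta^2}\left(\frac1P+\frac1w\right)\right].
\label{master}
\end{equation}
The normalization agrees with the unitarity relation for the $\gamma\gamma$ cut. In
this integral one may exchange $k_1^2\leftrightarrow k_2^2$. Note also that $-w$
equals $P$ with $p_1\to q/2$, and is therefore a propagator denominator with squared
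mass $s/4$. We separate the $\gamma\gamma$ cut by writing
\begin{equation}
j=h\,C+r,\qquad
C=\frac s2\int_k\frac{1}{k_1^2k_2^2P}
=\frac1\beta\left[\Li(-y)+\frac{\ln^2y}{4}+\frac{\pi^2}{12}\right]-i\pi\tau .
\label{split}
\end{equation}
The remainder $r$ is real below the two-pion threshold.

For the pion loop, $F$ is the pion form factor, because the pion-pole part of
$\gamma^*\gamma^*\to\pi\pi$ is the scalar-QED amplitude times
$F(k_1^2)F(k_2^2)$~\cite{CHPS}. We use $F=M^2/(M^2-k^2)$ with $M^2=28M_\pi^2$, which
reproduces the charge radius~\cite{PDG} within $1\%$. With Feynman parameters
$x_1+x_2+x_3=1$ and $D=M_\pi^2-x_1x_2s-x_1x_3k_1^2-x_2x_3k_2^2$, the loop gives
\begin{gather}
G=\frac{b(s)}2+\int dx_1dx_2\,\ln\frac{D}{M_\pi^2},\qquad
A=\int dx_1dx_2\,\frac{2x_1x_2}{D},\label{GA}\\
b=2+\sigma\Big(i\pi-\ln\frac{1+\sigma}{1-\sigma}\Big),\qquad
h=\frac{1-\sigma^2}{4}\Big(\pi+i\ln\frac{1+\sigma}{1-\sigma}\Big)^2-1 .
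\end{gather}
Below threshold, with $s=4M_\pi^2\sin^2\theta$, one has $b=2-2\theta\cot\theta$ and
$h=\theta^2/\sin^2\theta-1$. For $F=1$, $-j$ is the function ${\cal I}$
of~\cite{EP,ISU}.

\paragraph{The $\pi\pi$ and $\pi\pi\gamma$ cuts.}
We define the spectral function $\rho$ by $\Im r=-\pi\sigma\rho$. In the decay
region $\sigma^2<0.41$ and $\hat s=s/M^2<0.25$, so we expand in both, using the
method of regions~\cite{BS}. The result is
\begin{align}
\rho={}&\frac{L_s}{\beta^2}+\frac{\sigma^2\Phi}{3\beta^2}
-\hat s\left[\frac32L_M-\frac{L_s}{\beta^2}
-\frac{\sigma^2}{3\beta^2}\big(\Phi+L_s+2\tau-2\big)\right]\nonumber\\
&-\frac{\hat s^2}{2}\left[\Big(\frac{25}{12}+\frac{3\eta}2\Big)L_M-\frac58
-\frac{3\eta}2-\frac{7L_s}{4\beta^2}\right]
+O(\sigma^4,\sigma^2\hat s^2,\hat s^3),
\label{rho}
\end{align}
where the remainder may contain logarithms, $L_M=\ln(M^2/m^2)$, and
\begin{gather}
\Phi=4\,(X_0-\eta X_\beta)+2\tau-1-\frac{L_s}{\beta^2},\\
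X_\beta=\tau\Big(\ln\frac{1-y}{4\sigma^2}+\frac83\Big)
+\frac{\pi^2/6-\Li(y^2)}{4\beta},\qquad X_0=\frac{11}3-\ln8\sigma^2 .
\label{X}
\end{gather}
No expansion in $m/M_\pi$ is made. We derive (\ref{rho}) in three steps.

(i) \emph{Hard photons, $F=1$.} The discontinuity of the vertex in $s$ is the Born
amplitude, averaged over the directions of the pion momenta $q/2\pm l$:
\[
\frac{\pi\sigma}{2}\left[g^{\mu\nu}-\left\langle
\frac{(q+2l)^\mu(q-2l)^\nu}{w+2k_1\cdot l}\right\rangle\right],\qquad
\langle l^\mu l^\nu\rangle=-\frac{\epsilon}{4}
\Big(g^{\mu\nu}-\frac{q^\mu q^\nu}{s}\Big),\qquad \epsilon=\frac{s\sigma^2}{3}.
\]
To first order in $\epsilon$, and in units of $\pi\sigma/2$, this gives
$G=1-\epsilon/w$ and $B=\epsilon k_1^2k_2^2/(sw^2)$. We insert these in
(\ref{master}). Since $s=2w+\Sigma$, we may replace
$s/(wk_1^2k_2^2)$ by $2/(k_1^2k_2^2)+2/(wk_1^2)$. The terms proportional to $C$ add up
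to $C\,\Im h$, and the others give
\begin{equation}
\beta^2\rho=I_0-\epsilon\left[\eta\int_k\frac1{k_1^2wP}+\int_k\frac1{k_1^2w^2}
+\frac{I_2}{2}\right].
\label{hard}
\end{equation}
Here $I_{0},I_1,I_2$ are the integrals of $1/P+1/w$ multiplied by $1/k_1^2$, $1/w$ and
$1/w^2$, respectively. Combining $P$ and $-w$ with weights $v$ and $1-v$ produces the
squared mass $s(1-\beta^2v^2)/4$, and one finds
\begin{equation}
I_0=L_s,\qquad I_1=2\tau-2-L_s,\qquad
I_2=\frac2s\Big(1-2\tau+\frac{L_s}{\beta^2}\Big).
\end{equation}

(ii) \emph{Soft photons.} The two explicit integrals in (\ref{hard}) are infrared
divergent, because the expansion fails for $k_1\sim M_\pi\sigma^2$. In that region
$D\simeq M_\pi^2-x_2(x_1s+x_3k_2^2)$, and the threshold singularity comes from
$x_2\simeq1/2$. The non-analytic part of (\ref{GA}) is then
\[
G\simeq\frac{b(s)}2-\frac1{4w}\int_{s-2w}^{s}\!ds'\,b(s')
\simeq-\frac\pi2\sqrt{-\sigma^2}
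-\frac13\int_0^\infty\frac{dt\;t^{3/2}}{\Delta\,(\Delta+2w/s)},\qquad
\Delta=t-\sigma^2-i0 .
\]
The last integral is defined by analytic continuation in the exponent. For hard
photons it reproduces the term $-\epsilon/w$. For soft photons it shifts that factor
$w$ to $w+s\Delta/2$, which supplies the $\pi\pi\gamma$ cut. For small $\Delta$,
\begin{equation}
\int_k\frac{1}{k_1^2\,(w+s\Delta/2)\,P}=\frac4s\int_0^1\frac{dv}{1-\beta^2v^2}\,
\ln\frac{1-\beta^2v^2}{2(1-v)\Delta}.
\label{soft}
\end{equation}
The $t$ integral is obtained from the derivative at $\kappa=0$ of
\[
\int_0^\infty dt\;t^{3/2}\Delta^{\kappa-1}=(-\sigma^2)^{3/2+\kappa}\,
\frac{\Gamma(5/2)\Gamma(-3/2-\kappa)}{\Gamma(1-\kappa)} .
\]
In the imaginary part it amounts to $\ln\Delta\to\ln4\sigma^2-8/3$. After the
substitution $\beta v=\tanh u$, eq.~(\ref{soft}) becomes $4X_\beta/s$. The second
integral in (\ref{hard}) is minus the same expression at $\beta=0$, namely $-4X_0/s$.
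This gives the first two terms of (\ref{rho}).

(iii) \emph{Form factor.} At order $\sigma^0$, partial fractions in (\ref{master})
give, for any $M$,
\begin{equation}
\rho=s\Big(T_1-\frac{T_2}{2}\Big)
-\frac{M^2}{\beta^2}\Big[(T_1-T_2)-(T_1-T_2)_{m^2\to s/4}\Big].
\label{rhoM}
\end{equation}
Here $T_n$ is the triangle $\int_k(k_1^2k_2^2P)^{-1}$ with $n$ photons of mass $M$:
\[
T_n=-\int\frac{dx_1dx_2}{\mu_n^2-x_1x_2s+x_3^2m^2},\qquad
\mu_1^2=x_1M^2,\qquad \mu_2^2=(x_1+x_2)M^2 .
\]
With $e=m^2/M^2$, their expansions to second order are
\begin{align*}
-M^2T_1={}&L_M+1+\hat s\,(\tfrac12L_M+\tfrac14)+e\,(L_M-\tfrac12)\\
&+\hat s^2(\tfrac13L_M+\tfrac19)+\hat se\,(\tfrac23L_M-\tfrac49)+e^2(2L_M-\tfrac53),\\
-M^2T_2={}&1+\tfrac1{12}\hat s-e\,(L_M-\tfrac32)+\tfrac1{90}\hat s^2
-\tfrac19\hat se-e^2(4L_M-\tfrac{16}3).
\end{align*}
Inserting them in (\ref{rhoM}) gives the $\hat s$ and $\hat s^2$ terms of (\ref{rho}).
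For the mixed term we put $F(k_1^2)F(k_2^2)\to1+(s-2w)/M^2$ in the $O(\epsilon)$
integrand, which remains ultraviolet finite. The result is $\hat s$ times the
point-like $O(\sigma^2)$ term, plus $\epsilon\,(2I_0+I_1)/(M^2\beta^2)$. This completes
the derivation.

\paragraph{The dispersive part.}
The function $r/s$ obeys an unsubtracted dispersion relation, as in the point-like
case~\cite{ISU}. In the variable $\sigma$ it reads
\begin{equation}
r=-2\int_0^1d\sigma'\,\frac{\sigma'^2\rho(\sigma')}{\sigma'^2-\sigma^2-i0}.
\label{disp}
\end{equation}
The slope at $s=0$ can also be computed directly. There $2G=-b(k_1^2)$ and
$2-\xi=1+k_1\cdot p_1/m^2$. The average of $(2-\xi)/P$ over Euclidean directions is
$-\varphi/Q^2$, where $\varphi=Z+Z^2/2$ and $Z=2/(1+\sqrt{1+4m^2/Q^2})$. Equating the
two slopes gives the sum rule
\begin{equation}
3\int_0^1d\sigma\,\sigma^2\rho=-3M_\pi^2\int_0^\infty\frac{dQ^2}{Q^4}\,
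F^2(-Q^2)\,b(-Q^2)\,\varphi=
\begin{cases}2.92&(F=1),\\ 2.12&(M^2=28M_\pi^2).\end{cases}
\label{sumrule}
\end{equation}
For numerical work we use polynomials $\rho=\rho_0+\rho_1\sigma^2+\rho_2\sigma^4$, for
which (\ref{disp}) is elementary:
\begin{gather}
r=-\rho\,b-\tfrac23\rho_1-\rho_2\big(\tfrac25+\tfrac23\sigma^2\big),\nonumber\\
\rho_{F=1}=1.36+4.1\,\sigma^2-2.1\,\sigma^4,\qquad
\rho=0.67+3.8\,\sigma^2-1.95\,\sigma^4 .
\label{poly}
\end{gather}
These are interpolations. They satisfy (\ref{sumrule}) and follow (\ref{rho}) in the
decay region. At large $\sigma$ we let them lie slightly below (\ref{rho}), as the
published point-like results require:
\begin{center}
\begin{tabular}{lccccc}
\hline
$\sigma^2$&0.044&0.147&0.256&0.340&0.391\\
\hline
$F=1$, eq.~(\ref{rho})&1.54&1.94&2.30&2.56&2.71\\
$F=1$, eq.~(\ref{poly})&1.54&1.92&2.27&2.51&2.64\\
form factor, eq.~(\ref{rho})&0.82&1.21&1.54&1.77&1.90\\
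form factor, eq.~(\ref{poly})&0.83&1.19&1.51&1.74&1.86\\
\hline
\end{tabular}
\end{center}

For $F=1$ we can compare with the numerical two-loop integration in Table~2
of~\cite{ISU}, which lists three choices of the $K_L\to3\pi$ vertex. In units of
$10^{-6}$:
\begin{center}
\begin{tabular}{lccc}
\hline
vertex&constant&chiral&Dalitz\\
\hline
absorptive part of $R_{\gamma\gamma}$, from (\ref{rho})&3.40&3.05&2.83\\
absorptive part of $R_{\gamma\gamma}$, ref.~\cite{ISU}&3.36&3.00&2.76\\
$R_{\gamma\gamma}$, from (\ref{poly})&4.14&3.80&3.60\\
$R_{\gamma\gamma}$, ref.~\cite{ISU}&4.15&3.80&3.58\\
\hline
\end{tabular}
\end{center}
The first row has no adjusted parameter. It shows that truncating the threshold
expansion changes the absorptive rate by less than $3\%$. Even at $z=1$, far outside
the decay region, (\ref{poly}) gives $r=-1.07-8.28i$, while the value
${\cal I}=-2.821+1.216i$ of~\cite{ISU} corresponds to $r=-1.05-8.57i$.

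\paragraph{The decay amplitudes.}
Beyond leading order we write
\begin{equation}
W_\gamma=a\,h+z\,(c+\zeta ab),\qquad
W_\mu=a\,j+z\,(c+\zeta ab)\,(C-\chi)+z\,d .
\label{W}
\end{equation}

Here $G_8M_K^2\,a(z)$ is the physical S-wave amplitude of $K_L\to\pi^0\pi^+\pi^-$. The
products $ah$ and $aj$ have the two-pion cut required by unitarity. The discontinuity
of the loop function describes direct annihilation of the pions. That of $a$ describes
annihilation after strong rescattering, including $\pi^0\pi^0\to\pi^+\pi^-$. The
measured modulus is $a_D=-0.46+2.44z-0.95z^2$~\cite{ISU}. To first order in the
$\pi\pi$ interaction,
\begin{equation}
\Im a=\sigma\,\frac{2t_0+t_2}{3}\,a_D+\sigma_0\,\frac{t_0-t_2}{3}\,a_{000}-0.025 .
\label{ima}
\end{equation}
In this formula $\sigma_0$ is the $\pi^0$ velocity and $a_{000}=3\times0.38$ is the
$K_L\to3\pi^0$ amplitude for a final state of isospin one. The S waves are
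$t_0=0.220+0.276\nu$ and $t_2=-0.0444-0.0803\nu$, with $\nu=s/4M_\pi^2-1$~\cite{CGL}. The
last term is $\pi^\pm\pi^0$ rescattering, $2\times0.38\,\delta_2$, at the mean phase
$\delta_2\simeq-0.033$. Above threshold we impose $|a|=a_D$. Below it we add $i$ times
the right side of (\ref{ima}) to $a_D$, with $\sigma\to i|\sigma|$ and likewise for
$\sigma_0$ once that channel closes.

Besides the form factor and rescattering, $\gamma^*\gamma^*\to\pi^+\pi^-$ contains at
$O(p^4)$ the polarizability term. It adds
$M_\pi s(\alpha_1-\beta_1)/4\alpha\equiv\zeta z$ to the unit coefficient of the seagull
vertex, and closing the pion loop gives the factor $b$. With
$\alpha_1-\beta_1=5.7\times10^{-4}\,{\rm fm}^3$~\cite{GIS} one has $\zeta=0.088$.

The rest of the vertex has no S-wave two-pion cut. It includes counterterms and kaon
loops, and for real photons it is a smooth real function $c(z)$. Its $\gamma\gamma$ cut
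in $W_\mu$ is that of $zcC$, whatever its off-shell behaviour. What is left over is a
smooth real function. We fix a reference value for it by inserting a constant $A$ and
$B=0$ in (\ref{master}), with the same form factor. At $s=0$ this gives
\begin{equation}
\chi=\int_0^\infty\frac{dQ^2}{Q^2}\,F^2(-Q^2)\,\varphi=5.3 .
\label{chi}
\end{equation}
Any departure from this choice is contained in $d$. At lowest order $d$ is a constant,
the coupling of the local operator $mK_L\pi^0\bar\mu\mu$.

Eq.~(\ref{W}) is a representation based on unitarity, not a complete three-loop ChPT
calculation. It omits the small D-wave term of $K_L\to3\pi$, as does~\cite{ISU}. It also
omits direct photon emission in the $\pi\pi\gamma$ cut, which opens only as $\sigma^7$.

\paragraph{The branching ratio.}
The measured rate is $BR(\klpgg)=(1.273\pm0.033)\times10^{-6}$~\cite{PDG}. The bound
of~\cite{BDI} on the $J=2$ amplitude limits that component to $3\times10^{-8}$. We
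therefore take $(1.26\pm0.04)\times10^{-6}$ for $J=0$.

We integrate separately on each side of $z_\pi=4M_\pi^2/M_K^2$. We set
$z=z_\pi+(z_{\rm end}-z_\pi)\sin^2\psi$, with $z_{\rm end}=4m^2/M_K^2$ or $(1-r_0)^2$,
and use Simpson's rule with step $15^\circ$. The weights $\omega_\gamma$ below include
$\lambda^{1/2}$, and $\omega_\mu=\omega_\gamma\eta\beta^3/4$. The interval
$z<4m^2/M_K^2$ is added to the two-photon rate, of which it makes up $0.6\%$. For
constant $c$,
\[
BR_{\gamma\gamma}=N\,(0.02430+0.01059\,c+0.01870\,c^2),\qquad\text{so that}\quad
c=0.611 .
\]
The amplitudes at $d=0$ are then:
\begin{center}\small
\begin{tabular}{cccrrrr}
\hline
$z$&$10^2\omega_\gamma$&$10^4\omega_\mu$&\multicolumn{1}{c}{$a$}&
\multicolumn{1}{c}{$j$}&\multicolumn{1}{c}{$W_\gamma$}&\multicolumn{1}{c}{$W_\mu$}\\
\hline
0.189&1.637&0.40&$-0.065-0.025i$&$-0.67-0.99i$&$0.095-0.008i$&$-0.43-0.29i$\\
0.214&1.354&1.78&$-0.017-0.025i$&$-0.74-1.27i$&$0.124-0.010i$&$-0.51-0.39i$\\
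0.248&2.921&7.52&$0.050-0.025i$&$-0.82-1.78i$&$0.178-0.013i$&$-0.64-0.60i$\\
0.281&1.173&4.04&$0.126-0.025i$&$-0.85-2.60i$&$0.266-0.019i$&$-0.79-0.94i$\\
0.306&1.274&4.93&$0.193-0.006i$&$-0.74-3.80i$&$0.391-0.007i$&$-0.84-1.45i$\\
0.329&1.925&8.02&$0.240+0.017i$&$1.69-4.32i$&$0.519+0.181i$&$-0.22-1.84i$\\
0.369&1.472&6.57&$0.307+0.050i$&$2.68-3.02i$&$0.483+0.394i$&$0.25-1.79i$\\
0.423&2.714&12.57&$0.391+0.094i$&$3.09-2.02i$&$0.388+0.594i$&$0.66-1.71i$\\
0.477&0.812&3.76&$0.467+0.141i$&$3.23-1.36i$&$0.265+0.736i$&$0.99-1.60i$\\
0.517&0.477&2.19&$0.517+0.178i$&$3.28-0.99i$&$0.167+0.812i$&$1.18-1.50i$\\
\hline
\end{tabular}
\end{center}
Summing $\omega_\mu|W_\mu+zd|^2$ and multiplying by
$2N\alpha^2/\pi^2=3.601\times10^{-10}$, we obtain
\begin{equation}
10^{12}\,BR_{CPC}=4.20_{\rm abs}+(0.82+0.22\,d+0.24\,d^2)_{\rm disp}.
\label{central}
\end{equation}

Two large corrections are at work. Rescaling the leading order as in~\cite{ISU}, with
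the present two-photon rate, would give $4.6$ in these units. Using (\ref{W}) with $d=0$
but a point-like pion loop gives $7.2$, because the local term is more efficient at
producing muon pairs than the pion loop. The form factor then reduces $|\Im j|$ by
$10$--$60\%$ at the points above threshold, and brings the total down to $5.0$.

We estimate the errors by the following variations, refitting $c$ each time:
\begin{center}
\begin{tabular}{lc}
\hline
variation&$10^{12}\,\delta BR_{CPC}$\\
\hline
$BR_{\gamma\gamma}$ by $\pm0.04\times10^{-6}$&0.26\\
$\rho\to\rho\pm0.1$&0.22\\
normalization of $a$ by $\pm2\%$&0.13\\
$c=0.841\,(1+r_0^2-z)$ or $c=1.685\,z$ (totals 4.96 and 5.13)&0.11\\
$d\to d\pm1.5\,(z-0.38)$&0.10\\
no rescattering, or $\zeta=0$ (totals 5.06 and 5.02)&0.04\\
allowance for QED corrections ($3\%$) and quadrature ($1\%$)&0.16\\
\hline
sum in quadrature&0.43\\
\hline
\end{tabular}
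\end{center}
The shift of $\rho$ covers the truncation and interpolation (0.05), the form-factor
mass (0.03), and a change of $\chi$ by $\pm2$ in the polarizability term (0.07). We have
not fitted the diphoton spectrum. Instead we vary $c(z)$ from the falling shape of
vector-meson exchange to a rising one, which has little effect on the total. Our main
result is
\begin{equation}
\boxed{\;BR(\klpmm)_{CPC}=\big[\,5.0\pm0.4+0.24\,(d+0.45)^2\,\big]\times10^{-12}.\;}
\label{result}
\end{equation}
Thus $(5.0\pm0.4)\times10^{-12}$ is a lower bound for every value of the constant $d$.
If $d$ is allowed to be an arbitrary real function of $z$, the absorptive part still
gives a lower bound of $(4.2\pm0.6)\times10^{-12}$.

An upper bound needs a range for $d$, which we can only estimate. Halving or doubling
$M$ in (\ref{chi}) gives $\chi=3.6$ or $7.2$, equivalent to $|d|\simeq1.2$. In the
point-like pion loop, the whole region $Q>M$ of (\ref{sumrule}) corresponds to
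$|d|\simeq0.3$. Adding the two, we take $|d|\le1.5$. The last term of (\ref{result})
then lies between 0 and 0.9. For a flat distribution of $d$ it is $0.23\pm0.25$, and
\begin{equation}
BR(\klpmm)_{CPC}=(5.2\pm0.5)\times10^{-12}.
\label{final}
\end{equation}

\section{Summary and Prospects}

We have determined the two-photon contribution to $\klpmm$ with pion structure,
rescattering and the local $\klpgg$ term included. The central value in (\ref{final})
coincides with that of~\cite{ISU}. This is the result of a cancellation between effects
that are each at least as large as the $30\%$ error assigned there. The error falls from
$1.6$ to $0.5$ in units of $10^{-12}$, that is, from about $11\%$ to about $3\%$ of the
total rate (\ref{pattern}). The gain is possible because the amplitude is mostly
absorptive, so that the unknown real constant enters almost quadratically. The lower
bound in (\ref{result}) does not depend on our estimate of that constant.

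The spectrum also changes. For $d=0$, between $13\%$ and $22\%$ of the CPC rate lies
below the two-pion threshold, depending on the shape of $c(z)$, compared with about
$10\%$ in~\cite{ISU}. This matters for cuts designed to isolate the CP-violating signal.
Further progress would come from a new measurement of $\klpgg$, and from a calculation of
$d$ by short-distance matching or lattice QCD.

\end{document}
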